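\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bO}{{\mathbf O}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\parat}{{p\operatorname{-ar}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

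\begin{document}

\title[Counting almost $p$-rational characters]
{A short proof of the lower bound for almost $p$-rational characters of
$p'$-degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hung, Malle and Mar\'oti showed that a finite group of order divisible by a
prime $p$ has at least $2\sqrt{p-1}$ almost $p$-rational irreducible characters
of $p'$-degree, and described the case of equality by means of the Sylow
normalizer. We give a short proof of the whole theorem. It uses neither the
McKay conjecture nor any of the earlier bounds of the form $2\sqrt{p-1}$. For
affine groups we combine a determinant estimate for character degrees with
Collins's form of Jordan's theorem. For groups of Lie type in non-defining
characteristic the main step is one inequality for complex reflection groups.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and put $\QQ_n:=\QQ(e^{2\pi i/n})$. A character of a finite group
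$G$ is \emph{almost $p$-rational} when its values lie in $\QQ_n$ for some $n$ not
divisible by $p^2$. As in \cite{HMM}, the irreducible characters with this
property form the set $\Irr_\parat(G)$, and those of degree prime to $p$ form the
subset $\Irr_{p',\parat}(G)$. The number of conjugacy classes of $G$ is $k(G)$.

Our purpose is to give a simpler proof of the main theorem of Hung, Malle and
Mar\'oti \cite[Theorem~1.3]{HMM}.

\begin{theorem}\label{thm:main}
Suppose that the finite group $G$ has a Sylow $p$-subgroup $P\ne1$. Then
$|\Irr_{p',\parat}(G)|\ge 2\sqrt{p-1}$, and each of the statements below implies
the other two.
\begin{itemize}
\item[(i)] $|\Irr_{p',\parat}(G)|=2\sqrt{p-1}$.
\item[(ii)] $|\Irr_{p',\parat}(\bN_G(P))|=2\sqrt{p-1}$.
\item[(iii)] $P$ is cyclic, and $\bN_G(P)$ is a Frobenius group
$P\rtimes C_{\sqrt{p-1}}$.
\end{itemize}
\end{theorem}

When $p=2$, the Frobenius group is understood to be $P$ itself. The next result,
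\cite[Theorem~1.1]{HMM}, is an ingredient of the original proof. Here it is
obtained as a consequence.

\begin{theorem}\label{thm:all}
If $p$ divides the order of the finite group $G$, then
$|\Irr_\parat(G)|\ge2\sqrt{p-1}$. The bound is attained precisely by the
Frobenius groups $C_{p^n}\rtimes C_{\sqrt{p-1}}$ with $n\ge1$ and $p-1$ a square.
\end{theorem}

The inequality $k(G)\ge2\sqrt{p-1}$ is due to H\'ethelyi and K\"ulshammer
\cite{HK} for solvable groups and to Mar\'oti \cite{Mar} in general. Malle and
Mar\'oti \cite{MM} extended it to characters of $p'$-degree. The proof in
\cite{HMM} builds on \cite{Mar}, \cite{MM} and \cite{HM}, and adds its own
analysis of exceptional and classical groups. Mar\'oti, Mart\'inez, Schaeffer Fry
and Vallejo \cite{MMSV} later obtained a version for principal blocks.
Theorem~\ref{thm:main} now also follows from \cite{Mar} and the Isaacs--Navarro
Galois conjecture. The proof of that conjecture by Ruhstorfer and Schaeffer Fry
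\cite{RS} rests, however, on the proof of the McKay conjecture \cite{CS}. Recently
Fan \cite{Fan} proved the bound for arbitrary blocks of positive defect, starting
from a projective version of Mar\'oti's theorem on affine groups.

None of these results is used below. We keep the outline of the induction in
\cite{MM,HMM}, and also their choice of unipotent and semisimple characters for
groups of Lie type. The proof becomes shorter in three places.

First, a subgroup of $\GL_n(\CC)$ with $k$ conjugacy classes has order at most
$kn^{k-1}$ (Lemma~\ref{lem:det}). This confines a counterexample with an abelian
minimal normal subgroup to $n<\sqrt p$, where Collins's bound for primitive linear
groups \cite{Col} applies easily. Thus Section~\ref{sec:affine} replaces the
appeal to \cite{Mar}. Collins's bound also occurs in \cite{Fan}, within a detailed
study of primitive groups over finite fields that we do not need.

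Second, one inequality (Lemma~\ref{lem:count}) handles a minimal normal subgroup
$S^t$ for all $t$ at once. It reduces the problem to counting characters of $S$ up
to diagonal automorphisms. We need not know how field and graph automorphisms
permute these characters, and we extend only the trivial and Steinberg characters.

Third, the primes $2$ and $3$ follow from Burnside's theorem on zeros of
characters, with no reference to simple groups.

The classification of finite simple groups is still needed. It enters through
Section~\ref{sec:simple}, through \cite{Col}, and, for Theorem~\ref{thm:all},
through \cite{GO}.

After the preliminaries in Section~\ref{sec:prelim}, we prove
Theorem~\ref{thm:main} in Section~\ref{sec:main}, subject to two statements that
are established in Sections~\ref{sec:simple} and~\ref{sec:affine}.
Section~\ref{sec:all} contains the proof of Theorem~\ref{thm:all}.

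\section{Galois action and Clifford theory}\label{sec:prelim}

From now on we abbreviate $\Irr_{p',\parat}(G)$ to $\cX(G)$. When $p$ divides
$|G|$, put
\[
\Gamma:=\Gal(\QQ_{|G|}/\QQ_{p|G|_{p'}}).
\]
This is a $p$-group, and a character of a subgroup or quotient of $G$ is almost
$p$-rational exactly when it is $\Gamma$-fixed. The next lemma is known (see
\cite[Lemma~5.1]{NT} and \cite[\S4]{HMM}), and we include its proof.

\begin{lemma}\label{lem:galois}
Let $P\neq1$ be a Sylow $p$-subgroup of $G$.
\begin{itemize}
\item[(a)] Every $\lambda\in\Irr(P/\Phi(P))$ lies under some member of $\cX(G)$.
\item[(b)] Let $N\unlhd G$ have index prime to $p$, and let $\chi\in\Irr(G)$ lie
over $\theta\in\Irr(N)$. Then $\chi\in\cX(G)$ if and only if $\theta\in\cX(N)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The character $\lambda^G$ is $\Gamma$-fixed and has $p'$-degree. Its
constituents of degree divisible by $p$, and those in non-trivial
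$\Gamma$-orbits, contribute a multiple of $p$ to this degree. So there is another
constituent.

(b) The quotient $\chi(1)/\theta(1)$ divides $|G:N|$ by
\cite[Corollary~11.29]{Isa}, so only the Galois action matters. If $\Gamma$ fixes
$\chi$, it permutes the $G$-conjugates of $\theta$. Their number is prime to $p$,
so $\Gamma$ fixes one of them, and hence all.

Conversely, suppose that $\Gamma$ fixes $\theta$. Let $g\in G$ and
$Y:=N\langle g\rangle$. As $Y/N$ is cyclic, the irreducible characters of $Y$ over
a given $G$-conjugate of $\theta$ form one orbit under multiplication by the
$p'$-group $\Irr(Y/N)$. Thus $\Gamma$ fixes one of them. It also fixes
$\Irr(Y/N)$ pointwise, so it fixes them all. Hence $\Gamma$ fixes $\chi(g)$.
\end{proof}

We shall also use the inequalities \cite{Gal}
\begin{equation}\label{eq:gallagher}
k(Y)/|X:Y|\le k(X)\le |X:Y|\,k(Y)\qquad\text{for finite groups }Y\le X.
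\end{equation}

\section{Almost $p$-rational characters of $p'$-degree}\label{sec:main}

This section contains the proof of Theorem~\ref{thm:main}, apart from two
deferred statements.

\subsection{Cyclic Sylow subgroups}\label{sub:cyclic}

We recall Dade's results \cite{Dade}; see also \cite[\S3]{Nav04}. Let $B$ be a
$p$-block with cyclic defect group $D\ne1$ and inertial quotient $E$. Then
$e:=|E|$ divides $p-1$, and $E$ acts semiregularly on $\Irr(D)\setminus\{1_D\}$.
The block consists of $e$ non-exceptional characters and of exceptional characters
$\chi_\lambda$, one for each $E$-orbit on $\Irr(D)\setminus\{1_D\}$. All have
height zero. The labels can be chosen so that the non-exceptional characters are
$p$-rational and $(\chi_\lambda)^\tau=\chi_{\lambda^\tau}$ for $\tau\in\Gamma$.
Thus $\chi_\lambda$ is almost $p$-rational exactly when $\lambda$ has order $p$,
and $B$ contains $e+(p-1)/e$ almost $p$-rational irreducible characters.

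\begin{proposition}\label{prop:cyclic}
Theorem~\ref{thm:main} holds if $P$ is cyclic.
\end{proposition}

\begin{proof}
By the above, $|\cX(G)|=\sum_B\bigl(e_B+(p-1)/e_B\bigr)$, where $B$ runs over the
blocks with defect group $P$ and $e_B$ is the inertial index. Every summand is at
least $2\sqrt{p-1}$. Write $\bC_G(P)=P\times K$. By Brauer's first main theorem
these blocks correspond to the $\bN_G(P)$-orbits on $\Irr(K)$. The principal block
has inertial index $|\bN_G(P):\bC_G(P)|$. So (i) holds if and only if $K=1$ and
$|\bN_G(P):P|=\sqrt{p-1}$, which is (iii). Applied to $\bN_G(P)$, this shows that
(ii) is equivalent to (iii) as well.
\end{proof}

The same theory covers simple groups with cyclic Sylow subgroups. That these can
be treated without the classification was first shown in
\cite[Theorem~B(iii)]{MMSV}.

\begin{lemma}\label{lem:cyclicsimple}
Let $S$ be a non-abelian simple group with a cyclic Sylow $p$-subgroup $Q\ne1$.
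If $A\le\Out(S)$ has $s$ orbits on $\cX(S)$, then $s\ge3$ and
$s^2k(A)\ge4(p-1)$.
\end{lemma}

\begin{proof}
Consider the principal block. Here $E=\bN_S(Q)/\bC_S(Q)$, and $e\ge2$ by
Burnside's normal complement theorem. By Green's theorem \cite{Green}, the
characters of the Heller translates of the trivial lattice are the non-exceptional
characters and the sum of the exceptional ones. These lattices are invariant under
$\Aut(S)$, so $A$ fixes each non-exceptional character.

For $1\ne x\in Q$ we have $\chi_\lambda(x)=\pm\sum_{w\in E}\lambda^w(x)$, with a
sign that depends only on the order of $x$ \cite{Dade}. An automorphism
normalizing $Q$ therefore permutes the $\chi_\lambda$ as it permutes their labels.
Every element of $A$ has such a representative, and $\Aut(Q)$ is abelian. So $A$
acts on the exceptional characters through an abelian quotient, whose order is at
most $k(A)$. Hence
\[
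s\ge e+\frac{p-1}{e\,k(A)},
\]
and both assertions follow.
\end{proof}

It remains to prove that
\begin{equation}\label{eq:goal}
|\cX(G)|>2\sqrt{p-1}\qquad\text{whenever $P$ is not cyclic.}
\end{equation}
Indeed, applied to $G$ and to $\bN_G(P)$, this shows that (i), (ii) and (iii) are
all false for non-cyclic $P$.

\subsection{The primes $2$ and $3$}

For these primes $2\sqrt{p-1}<3$, so the following lemma gives \eqref{eq:goal}.

\begin{lemma}
If $P$ is not cyclic, then $|\cX(G)|\ge3$.
\end{lemma}

\begin{proof}
Let $\mathfrak p$ be a maximal ideal of the ring of algebraic integers containing
$p$. Roots of unity of $p$-power order are congruent to $1$ modulo $\mathfrak p$,
so $\Gamma$-conjugate characters are congruent modulo $\mathfrak p$. The values of
the regular character are divisible by $p$, and therefore
\[
\sum_{\chi\in\cX(G)}\chi(1)\chi(g)\equiv\sum_{\chi\in\Irr(G)}\chi(1)\chi(g)
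\equiv0\pmod{\mathfrak p}\qquad\text{for all }g\in G.
\]
If $|\cX(G)|\le2$, this forces $\cX(G)=\{1_G,\chi\}$, where $\chi$ vanishes
nowhere. By Burnside's theorem \cite[Theorem~3.15]{Isa}, $\chi$ is linear. Now
Lemma~\ref{lem:galois}(a) gives $|P:\Phi(P)|\le2$, so $P$ is cyclic.
\end{proof}

\subsection{Reduction to a normal subgroup of $p'$-index}

Let $p\ge5$. We prove \eqref{eq:goal} by induction on $|G|$. Let $N$ be a minimal
normal subgroup of $G$, and note that $\cX(G/N)\subseteq\cX(G)$. If $PN/N$ is not
cyclic, induction applies.

Suppose that $PN/N$ is cyclic and non-trivial. Then $|\cX(G/N)|\ge2\sqrt{p-1}$ by
Proposition~\ref{prop:cyclic}. As $P$ is not cyclic, $P\cap N\not\le\Phi(P)$, so
some $\lambda\in\Irr(P/\Phi(P))$ is non-trivial on $P\cap N$. The member of
$\cX(G)$ provided by Lemma~\ref{lem:galois}(a) is not in $\cX(G/N)$, and
\eqref{eq:goal} follows.

We may therefore assume that $p\nmid|G:N|$. The two possibilities for $N$ require
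the following results, proved in Sections~\ref{sec:simple} and~\ref{sec:affine}
respectively.

\begin{theorem}\label{thm:simple}
Let $p\ge5$, let $S$ be a non-abelian simple group with non-cyclic Sylow
$p$-subgroups, and let $A\le\Out(S)$ have $s$ orbits on $\cX(S)$. Then for some
$u\in\{1,2\}$ there are $u$ members of $\cX(S)$ that extend to $\Aut(S)$, and
\[
u\,k(A)\,(s-u)>p-1.
\]
\end{theorem}

\begin{theorem}\label{thm:affine}
Let $H$ be a $p'$-group acting faithfully and irreducibly on an $\FF_p$-space $V$
of dimension at least $2$, with $r$ orbits on the non-zero vectors. Then
$k(H)+r>2\sqrt{p-1}$.
\end{theorem}

\subsection{The final count (granting Theorems~\ref{thm:simple}
and~\ref{thm:affine})}

Suppose that $N$ is abelian. Then $N=P$ is elementary abelian of rank at least
$2$, and $\cX(G)=\Irr(G)$ by Lemma~\ref{lem:galois}(b). Let $H:=G/\bC_G(N)$ and
$V:=\Irr(N)$. There are at least $k(H)$ irreducible characters of $G$ over $1_N$,
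and at least one over each of the other $H$-orbits on $V$. So
Theorem~\ref{thm:affine} gives \eqref{eq:goal}.

Now let $N=S^t$ with $S$ non-abelian simple. Regard $S$ as a factor of $N$, let
$A$ be the image of $\bN_G(S)$ in $\Out(S)$, and let $s$ be the number of
$A$-orbits on $\cX(S)$.

\begin{lemma}\label{lem:count}
If $u$ members of $\cX(S)$ extend to $\Aut(S)$, then
\[
|\cX(G)|\ge\frac{u\,k(A)}{t}+(s-u)+(t-1)\binom s2 .
\]
\end{lemma}

\begin{proof}
Identify the factors of $N$ with $S$ by conjugation in $G$. To
$\theta_1\times\dots\times\theta_t\in\cX(N)$ attach the multiset of the $A$-orbits
of the $\theta_i$. This multiset is constant on $G$-orbits. There are
$s+(t-1)\binom s2$ multisets with at most two distinct entries. By
Lemma~\ref{lem:galois}(b), each accounts for at least one member of $\cX(G)$.

If $\theta\in\cX(S)$ extends to $\Aut(S)$, then $\theta\times\dots\times\theta$
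extends to $\Aut(S)\wr\Sym(t)$ by \cite[Corollary~10.5]{Nav18}, and hence to $G$.
By Gallagher's theorem \cite[Corollary~6.17]{Isa}, its multiset accounts for
$k(G/N)$ members of $\cX(G)$. Finally, $\bN_G(S)/N$ has index $t$ in $G/N$ and
maps onto $A$, so $k(G/N)\ge k(A)/t$ by \eqref{eq:gallagher}.
\end{proof}

The factor $t$ lost in the first term is regained from the others. A similar
cancellation, for imprimitive linear groups, appears in
\cite[Proposition~2.2]{Fan}.

If the Sylow $p$-subgroups of $S$ are not cyclic, take $u$ as in
Theorem~\ref{thm:simple}. Since $\binom s2\ge s-1\ge s-u$, we obtain
\[
|\cX(G)|\ge\frac{u\,k(A)}{t}+t(s-u)\ge2\sqrt{u\,k(A)(s-u)}>2\sqrt{p-1}.
\]

If they are cyclic, then $t\ge2$, because $P$ is not cyclic. Also $s\ge3$ by
Lemma~\ref{lem:cyclicsimple}, so
\[
(s-1)+(t-1)\binom s2-\frac{ts^2}{4}=\frac{(t-2)s(s-2)}{4}+\frac{s-2}{2}>0.
\]
Lemma~\ref{lem:count} for the trivial character and Lemma~\ref{lem:cyclicsimple}
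now yield
\[
|\cX(G)|>\frac{k(A)}{t}+\frac{ts^2}{4}\ge s\sqrt{k(A)}\ge2\sqrt{p-1}.
\]
This proves \eqref{eq:goal}, and with it Theorem~\ref{thm:main}.

\section{Simple groups}\label{sec:simple}

Here we prove Theorem~\ref{thm:simple}. The Tits group is counted among the
sporadic groups.

\subsection{Removing the outer automorphisms}

Let $\tilde S$ be the group of inner-diagonal automorphisms if $S$ is of Lie type,
and let $\tilde S:=S$ otherwise. Let $M$ be the number of $\tilde S$-orbits on
$\cX(S)$. The group $\Aut(S)/\tilde S$ is abelian unless $S$ is of untwisted type
$D_4$, when it is the direct product of a cyclic group and $\Sym(3)$; see
\cite[Theorem~2.5.12]{GLS} and \cite{Atl}. Put $\varepsilon:=2$ in that case and
$\varepsilon:=1$ otherwise.

By \eqref{eq:gallagher}, the image $\bar A$ of $A$ in $\Aut(S)/\tilde S$ satisfies
$k(A)\ge k(\bar A)\ge|\bar A|/\varepsilon$. Any $u$ characters that extend to
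$\Aut(S)$ are fixed by it, and $\bar A$ permutes the remaining $M-u$ orbits of
$\tilde S$. Thus $s-u\ge(M-u)/|\bar A|$, and it is enough to show that
\begin{equation}\label{eq:M}
u(M-u)>\varepsilon(p-1).
\end{equation}
Until Subsection~\ref{sub:cross} we use only the trivial character, so that $u=1$.

\subsection{Alternating and sporadic groups}

Let $\pi(m,a)$ be the number of $m$-tuples of partitions of total size $a$. It is
non-decreasing in $a$, with $\pi(m,1)=m$ and $\pi(m,2)=m(m+3)/2$. If
$n=\sum a_ip^i$ is the $p$-adic expansion of $n$, then
$|\Irr_{p'}(\Sym(n))|=\prod_i\pi(p^i,a_i)$ by Macdonald's formula \cite{Mac}. As
$p\ge5$, it follows that
\begin{equation}\label{eq:sym}
|\Irr_{p'}(\Sym(n))|\ge p\ \text{ if }n\ge p,\qquad
|\Irr_{p'}(\Sym(n))|\ge 4p\ \text{ if }n\ge2p.
\end{equation}
For $S=\Alt(n)$ our hypothesis means that $n\ge2p$. The characters of $\Sym(n)$
are rational, so Lemma~\ref{lem:galois}(b) gives $M\ge2p$.

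If $S$ is sporadic, then $p\le13$. The tables in \cite{Atl} show that all
irreducible characters of $S$ are almost $p$-rational and that more than $p$ of
them have $p'$-degree. So \eqref{eq:M} holds in both cases.

\subsection{Groups of Lie type in characteristic $p$}

In this subsection and the next, $G:=\tilde S=\bG^F$, where $\bG$ is a simple
algebraic group of adjoint type and rank $l$ in characteristic $\ell$, and $F$ is
a Steinberg endomorphism. Let $q$ be the absolute value of the eigenvalues of $F$
on the character group of an $F$-stable maximal torus. Write $G^*=\bG^{*F}$ for
the dual group. The index $|G:S|=|\bZ(G^*)|$ is prime to $\ell$ and at most $l+1$.

The group $G^*$ has $q^l$ semisimple classes. For each, with representative $x$,
the Lusztig series $\cE(G,x)$ contains a semisimple character $\chi_x$ of degree
$|G^*:\bC_{G^*}(x)|_{\ell'}$; see \cite[Theorem~3.7.6 and \S8.4]{Car}. It is a
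rational linear combination of Deligne--Lusztig characters $R_{\bT}^{\bG}(\theta)$
with $\theta$ of the same order as $x$. Its values therefore lie in $\QQ_{o(x)}$.

If $\ell=p$, all $\chi_x$ belong to $\cX(G)$, so $M\ge q^l/(l+1)$ by
Lemma~\ref{lem:galois}(b). Since $S\ne\operatorname{PSL}_2(p)$, we have
$q^l\ge p^{\max\{2,l\}}$. Hence $M\ge p^2/3>p$, and in type $D_4$ even
$M\ge p^4/5>2p$. This gives \eqref{eq:M}.

\subsection{Groups of Lie type in characteristic $\ell\ne p$}\label{sub:cross}

The Steinberg character lies in $\cX(S)$ and extends to $\Aut(S)$ \cite{Sch}, so
we take $u=2$.

Let $d$ be the order of $q$ modulo $p$, let $\bT$ be a Sylow $d$-torus of
$\bG^*$, of order $\Phi_d(q)^a$, and put $W:=\bN_{G^*}(\bT)/\bC_{G^*}(\bT)$. For
${}^2F_4$ one uses instead the appropriate cyclotomic polynomial over
$\QQ(\sqrt2)$, as in \cite[\S8]{Ma07}. The groups ${}^2B_2$ and ${}^2G_2$ have
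cyclic Sylow $p$-subgroups and do not arise. We need the following standard facts.

\begin{itemize}
\item[(L1)] $W$ is an irreducible complex reflection group of rank $a$. If
$p\nmid|W|$, then $\bT^F$ contains a Sylow $p$-subgroup of $G^*$, the group
$V:=\{x\in\bT^F:x^p=1\}\cong\FF_p^a$ is a reduction modulo $p$ of the reflection
representation, and $W$ controls $G^*$-fusion in $V$. See \cite{BM},
\cite[\S25]{MT} and \cite[\S\S5,~8]{Ma07}.
\item[(L2)] $G$ has at least $|\Irr_{p'}(W)|$ unipotent characters of $p'$-degree.
See \cite[Theorem~3.2]{BMM} and \cite[Corollary~6.6 and \S8]{Ma07}.
\item[(L3)] The field of values of a unipotent character has degree at most $4$
over $\QQ$; see \cite[\S4.5]{GM}. As $p\ge5$, unipotent characters are therefore
almost $p$-rational.
\item[(L4)] The linear characters of $G/S$ are indexed by $z\in\bZ(G^*)$, and the
one indexed by $z$ multiplies $\cE(G,x)$ into $\cE(G,xz)$. See \cite[\S2.5]{GM}.
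\end{itemize}

If $a=1$, then $W$ is a cyclic $p'$-group, and $S$ has cyclic Sylow $p$-subgroups
by (L1). So $a\ge2$. By \cite[\S3 and Tables~1,~3]{BMM} and \cite[\S8]{Ma07}, $W$
is then one of the following:
\begin{itemize}
\item[(a)] an irreducible Weyl group, or the dihedral group of order $16$;
\item[(b)] $G(m,j,a)$, where $j\in\{1,2\}$, $m\ge3$ and $m$ divides $p-1$;
\item[(c)] a group in the table below, where $G_{16}$ occurs only for
$d\in\{5,10\}$.
\end{itemize}
We write $d_1\le\dots\le d_a$ for the degrees of $W$.
\[
\begin{array}{c|ccccccccccc}
W&G_4&G_5&G_8&G_9&G_{10}&G_{12}&G_{16}&G_{25}&G_{26}&G_{31}&G_{32}\\\hline
d_1d_2&24&72&96&192&288&48&600&54&72&96&216\\
k(W)&7&21&16&32&48&8&45&24&48&59&102
\end{array}
\]
If $\varepsilon=2$, then $W$ is $W(D_4)$ or $G(4,2,2)$.

\medskip
\emph{Suppose that $p$ divides $|W|$.} Then $\varepsilon=1$. Either $W$ maps onto
$\Sym(n)$ for some $n\ge p$, or $p\le7$ and $W$ is one of $W(E_6)$, $W(E_7)$,
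$W(E_8)$, $G_{31}$, $G_{32}$. The character tables of these five groups show at
least eight characters of $p'$-degree. With \eqref{eq:sym} we get
$|\Irr_{p'}(W)|\ge p$ in every case. By (L4), distinct unipotent characters
restrict to distinct irreducible characters of $S$. So $M\ge p$ by (L2) and (L3),
and $2(M-2)>p-1$, as required.

\medskip
\emph{Suppose that $p$ does not divide $|W|$.} Then $p\nmid|\bZ(G^*)|$, since
otherwise $G^*$ would be a special linear or unitary group of degree $n$ divisible
by $p$, with $W=\Sym(n)$. Let $r$ be the number of $W$-orbits on
$V\setminus\{1\}$. By (L1), their representatives $x$ give $r$ semisimple
characters $\chi_x$ in $\cX(G)$. By (L2) and (L3), there are also $k(W)$ unipotent
characters in $\cX(G)$.

If $x,x'\in V$ and $z\in\bZ(G^*)$ are such that $xz$ is conjugate to $x'$, then
$z=1$, as one sees from the $p'$-parts. So by (L4) all these characters restrict
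to distinct irreducible characters of $S$, and $M\ge k(W)+r$.

Reduction modulo $p$ preserves the dimensions of fixed spaces of $p'$-elements.
The orbit-counting lemma and the Shephard--Todd identity
$\sum_{w\in W}X^{\dim\operatorname{Fix}(w)}=\prod_i(X+d_i-1)$ from \cite{ST} give
\[
r=\prod_{i=1}^a\Bigl(1+\frac{p-1}{d_i}\Bigr)-1>\frac{(p-1)^2}{d_1d_2}.
\]
Consequently
\[
2(M-2)>2\Bigl(k(W)-2+\frac{(p-1)^2}{d_1d_2}\Bigr)
\ge4(p-1)\sqrt{\frac{k(W)-2}{d_1d_2}},
\]
and \eqref{eq:M} follows from the inequality
\begin{equation}\label{eq:refl}
\varepsilon^2d_1d_2\le16\,(k(W)-2),
\end{equation}
which involves neither $p$ nor $q$.

If $\varepsilon=2$, then $(d_1d_2,k(W))$ is $(8,13)$ or $(16,10)$, and
\eqref{eq:refl} holds. Let $\varepsilon=1$. In case (a) we have $d_1=2$, $d_2\le8$
and $k(W)\ge3$. In case (b) we have $d_1d_2\le2m^2$. Moreover $W$ has index at
most $2$ in $C_m\wr\Sym(a)$, so $k(W)\ge\pi(m,a)/2\ge m(m+3)/4$, and
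$16(k(W)-2)\ge4m^2+12m-32\ge2m^2$. Case (c) is read off from the table. The proof
of Theorem~\ref{thm:simple} is complete.

\section{Affine groups}\label{sec:affine}

In this section we prove Theorem~\ref{thm:affine}, which is essentially the
central case of \cite{Mar}.

\subsection{Two bounds for linear groups}

The matrix $L$ in the next proof is the extended McKay--Cartan matrix studied by
Benkart, Klivans and Reiner \cite{BKR} and by Gaetz \cite{Gae}. The integrality
that we use is a form of a divisibility theorem of Blichfeldt \cite{Bli}.

\begin{lemma}\label{lem:det}
Let $H$ be a finite group with $k$ conjugacy classes and a faithful character
$\chi$ of degree $n$. Then $\theta(1)^2\le n^{k-1}$ for all $\theta\in\Irr(H)$. In
particular, $|H|/k\le n^{k-1}$.
\end{lemma}

\begin{proof}
Let $R$ be the matrix $([\chi\theta,\eta])_{\theta,\eta\in\Irr(H)}$ and put
$L:=nI-R$. The columns of the character table are eigenvectors of $R$, with
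eigenvalues $\chi(g)$. As $\chi$ is faithful, $L$ has rank $k-1$. The vector
$\delta$ of character degrees spans its right kernel. It also spans the left
kernel, because $\chi\rho=n\rho$ for the regular character $\rho$. So the adjugate
of $L$ is $c\,\delta\delta^{T}$ with $c\ne0$, and the entry at $(1_H,1_H)$ shows
that $c$ is an integer.

Let $R_\theta$ be obtained from $R$ by deleting row and column $\theta$. Then
$c\,\theta(1)^2=\det(nI-R_\theta)$. The entries of $R$ are non-negative, so
$0\le\tr(R_\theta^j)\le\tr(R^j)\le kn^j$ for $j\ge1$. For $0<z<1/n$ we get
\[
0<\det(I-zR_\theta)=\exp\Bigl(-\sum_{j\ge1}\tr(R_\theta^j)\,\frac{z^j}{j}\Bigr)
\le1.
\]
Letting $z$ tend to $1/n$ gives $0\le c\,\theta(1)^2\le n^{k-1}$.
\end{proof}

Let $J_m$ be the largest value of $|X:\bZ(X)|$ for a finite primitive subgroup $X$
of $\GL_m(\CC)$. Collins \cite[Theorem~A]{Col} proved that $J_m\le(m+1)!$, except
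that for $m=2,3,4,5,6,7,8,9,12$ its values are
\begin{gather*}
60,\quad 360,\quad 25920,\quad 25920,\quad 6531840,\quad 1451520,\\
348364800,\quad 4199040,\quad 448345497600.
\end{gather*}
We use only the values for $m\le4$ and the consequence that $J_m\le m^{2(m-1)}$
for $m\ge5$.

\begin{lemma}\label{lem:jordan}
Let $H$ be a finite irreducible subgroup of $\GL_n(\CC)$. Then
$|H|/k(H)\le J_m^t\,(t!)^2$ for some factorization $n=mt$. For $n=2,3,4$ we have
$|H|/k(H)\le40/3,\ 360,\ 25920$, respectively.
\end{lemma}

\begin{proof}
Choose a decomposition $\CC^n=U_1\oplus\dots\oplus U_t$ permuted by $H$ with $t$
maximal, and let $m=\dim U_i$. The stabilizer of $U_i$ acts primitively on it.
Hence the subgroup $D$ of elements acting as a scalar on each $U_i$ has index at
most $J_m^t\,t!$. Conjugation only permutes the $t$ scalars, so
$|D|\le k(H)\,t!$. This proves the first bound. It implies the stated values,
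except when $n=2$ and $H$ is primitive.

In that case $H$ agrees, up to scalars, with a binary polyhedral group of order
$24$, $48$ or $120$. These have $7$, $8$ and $9$ classes. The ratio $k(H)/|H|$ is
the proportion of commuting pairs in $H$, which scalars do not affect. So
$|H|/k(H)\le120/9$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:affine}}

Put $k:=k(H)$, and assume that $k+r\le2\sqrt{p-1}$. Then $kr\le p-1$. Since
$|V|-1\le r|H|$ and $|V|>p$, we have $|H|>k$, so $H$ is not abelian. The
absolutely irreducible constituents of $V$ are Galois conjugate and thus faithful.
They lift to characteristic zero because $p\nmid|H|$. So $H$ is an irreducible
subgroup of $\GL_n(\CC)$ for some $n$ with $2\le n\le\dim V$, and
\begin{equation}\label{eq:large}
\frac{|H|}{k}\ge\frac{p^n-1}{kr}\ge\frac{p^n-1}{p-1}>p^{n-1}.
\end{equation}

Let $y:=(k+1)/2$, so that $1<y^2\le p-1$. The function $(\log z)/(z-1)$ decreases
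for $z>1$. If $y\le n$, Lemma~\ref{lem:det} would therefore give
\[
|H|/k\le n^{2(y-1)}\le y^{2(n-1)}<p^{n-1},
\]
contrary to \eqref{eq:large}. Hence $y\ge n+\frac12$, and so
\begin{equation}\label{eq:small}
k\ge2n\qquad\text{and}\qquad p\ge n^2+n+2.
\end{equation}

Suppose that $n\ge5$, and take $n=mt$ as in Lemma~\ref{lem:jordan}. Then $p\ge32$
and $p>m^2t^2$, so $(t!)^2\le t^{2(t-1)}\le(p/m^2)^{t-1}$. If $m\ne2$, then
$J_m\le p^{m-1}$, and
\[
|H|/k\le p^{t(m-1)}p^{t-1}=p^{n-1}.
\]
If $m=2$, then $t\ge3$, and
\[
|H|/k\le60^t(p/4)^{t-1}\le30^tp^{t-1}\le p^{n-1}.
\]
Both contradict \eqref{eq:large}.

Thus $n\le4$. By Lemma~\ref{lem:jordan}, the inequalities
$|H|/k\ge(p^n-1)/(p-1)$ and $p\ge n^2+n+2$ leave only
\[
(n,p)=(2,11),\ (3,17),\ (4,23),\ (4,29).
\]
From $k\ge2n$ and $k+r\le2\sqrt{p-1}$ we get $kr\le8,\ 12,\ 8,\ 16$ in these four
cases. The first inequality of \eqref{eq:large} then gives
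$|H|/k\ge15,\ 409,\ 34980,\ 44205$, respectively. Each of these contradicts
Lemma~\ref{lem:jordan}, and Theorem~\ref{thm:affine} is proved.

\section{Characters of arbitrary degree}\label{sec:all}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The inequality is immediate from Theorem~\ref{thm:main}. All irreducible
characters of $C_{p^n}\rtimes C_{\sqrt{p-1}}$ have $p'$-degree, so the same
theorem shows that this group attains the bound.

Conversely, suppose that $G$ attains it. Then (iii) of Theorem~\ref{thm:main}
holds, and by Subsection~\ref{sub:cyclic} the principal block accounts for all of
$\Irr_\parat(G)$. Every block has cyclic or trivial defect groups and so contains
a $p$-rational character. Hence $G$ has only one block, and the same is then true
of its normal subgroups. In particular $\bO_{p'}(G)=1$.

If $p=2$, then $G$ has a normal $2$-complement, so $G=P$. Otherwise $p\ge5$, as
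$p-1$ is a square. Every non-abelian simple group then has a $p$-block of defect
zero \cite[Corollary~2]{GO}, so a minimal normal subgroup $N$ of $G$ is the
subgroup of order $p$ in $P$. By (iii), $P$ is self-normalizing in $\bC_G(N)$. By
Burnside's theorem $\bC_G(N)$ has a normal $p$-complement, which lies in
$\bO_{p'}(G)=1$. So $P=\bC_G(N)$ is normal in $G$, and $G=\bN_G(P)$ is the stated
Frobenius group.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKR} G. Benkart, C. Klivans and V. Reiner, Chip firing on Dynkin diagrams
and McKay quivers, \emph{Math. Z.} 290 (2018), 615--648.

\bibitem{Bli} H.\,F. Blichfeldt, A theorem concerning the invariants of linear
homogeneous groups, with some applications to substitution-groups, \emph{Trans.
Amer. Math. Soc.} 5 (1904), 461--466.

\bibitem{BM} M. Brou\'e and G. Malle, Th\'eor\`emes de Sylow g\'en\'eriques pour
les groupes r\'eductifs sur les corps finis, \emph{Math. Ann.} 292 (1992),
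241--262.

\bibitem{BMM} M. Brou\'e, G. Malle and J. Michel, Generic blocks of finite
reductive groups, \emph{Ast\'erisque} 212 (1993), 7--92.

\bibitem{CS} M. Cabanes and B. Sp\"ath, The McKay conjecture on character degrees,
\emph{Ann. of Math.} 203 (2026), 933--1032.

\bibitem{Car} R.\,W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes
and Complex Characters}, Wiley, 1985.

\bibitem{Col} M.\,J. Collins, Bounds for finite primitive complex linear groups,
\emph{J. Algebra} 319 (2008), 759--776.

\bibitem{Atl} J.\,H. Conway, R.\,T. Curtis, S.\,P. Norton, R.\,A. Parker and
R.\,A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, 1985.

\bibitem{Dade} E.\,C. Dade, Blocks with cyclic defect groups, \emph{Ann. of Math.}
84 (1966), 20--48.

\bibitem{Fan} X. Fan, Navarro's Problem 2.5, the H\'ethelyi--K\"ulshammer
conjecture, and Brauer's Problem 21, arXiv:2612.02126.

\bibitem{Gae} C. Gaetz, Critical groups of group representations,
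arXiv:1606.00798.

\bibitem{Gal} P.\,X. Gallagher, The number of conjugacy classes in a finite group,
\emph{Math. Z.} 118 (1970), 175--179.

\bibitem{GM} M. Geck and G. Malle, \emph{The Character Theory of Finite Groups of
Lie Type: A Guided Tour}, Cambridge University Press, 2020.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of
the Finite Simple Groups, Number 3}, American Mathematical Society, 1998.

\bibitem{GO} A. Granville and K. Ono, Defect zero $p$-blocks for finite simple
groups, \emph{Trans. Amer. Math. Soc.} 348 (1996), 331--347.

\bibitem{Green} J.\,A. Green, Walking around the Brauer tree, \emph{J. Austral.
Math. Soc.} 17 (1974), 197--213.

\bibitem{HK} L. H\'ethelyi and B. K\"ulshammer, On the number of conjugacy classes
of a finite solvable group, \emph{Bull. London Math. Soc.} 32 (2000), 668--672.

\bibitem{HMM} N.\,N. Hung, G. Malle and A. Mar\'oti, On almost $p$-rational
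characters of $p'$-degree, arXiv:2104.02994.

\bibitem{HM} N.\,N. Hung and A. Mar\'oti, $p$-Regular conjugacy classes and
$p$-rational irreducible characters, arXiv:2004.05194.

\bibitem{Isa} I.\,M. Isaacs, \emph{Character Theory of Finite Groups}, Academic
Press, 1976.

\bibitem{Mac} I.\,G. Macdonald, On the degrees of the irreducible representations
of symmetric groups, \emph{Bull. London Math. Soc.} 3 (1971), 189--192.

\bibitem{Ma07} G. Malle, Height 0 characters of finite groups of Lie type,
\emph{Represent. Theory} 11 (2007), 192--220.

\bibitem{MM} G. Malle and A. Mar\'oti, On the number of $p'$-degree characters in
a finite group, \emph{Int. Math. Res. Not.} (2016), 6118--6132.

\bibitem{MT} G. Malle and D. Testerman, \emph{Linear Algebraic Groups and Finite
Groups of Lie Type}, Cambridge University Press, 2011.

\bibitem{Mar} A. Mar\'oti, A lower bound for the number of conjugacy classes of a
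finite group, \emph{Adv. Math.} 290 (2016), 1062--1078.

\bibitem{MMSV} A. Mar\'oti, J.\,M. Mart\'inez, A.\,A. Schaeffer Fry and
C. Vallejo, On almost $p$-rational characters in principal blocks,
arXiv:2401.09224.

\bibitem{Nav04} G. Navarro, The McKay conjecture and Galois automorphisms,
\emph{Ann. of Math.} 160 (2004), 1129--1140.

\bibitem{Nav18} G. Navarro, \emph{Character Theory and the McKay Conjecture},
Cambridge University Press, 2018.

\bibitem{NT} G. Navarro and P.\,H. Tiep, Sylow subgroups, exponents, and character
values, \emph{Trans. Amer. Math. Soc.} 372 (2019), 4263--4291.

\bibitem{RS} L. Ruhstorfer and A.\,A. Schaeffer Fry, The Isaacs--Navarro Galois
conjecture, arXiv:2509.02300.

\bibitem{Sch} P. Schmid, Extending the Steinberg representation, \emph{J. Algebra}
150 (1992), 254--256.

\bibitem{ST} G.\,C. Shephard and J.\,A. Todd, Finite unitary reflection groups,
\emph{Canad. J. Math.} 6 (1954), 274--304.

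\end{thebibliography}

\end{document}
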